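\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Dt}{\widetilde{\mathbf{D}}}

\title{Uniqueness for Phaseless Inverse Scattering by Polygonal Obstacles
with a Single Incident Wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the modulus of the far-field pattern of one incident plane
wave determines a convex sound-soft or sound-hard polygon, among convex
polygons, up to a translation. The same data determine almost every
polygonal obstacle, convex or not, among all polygonal obstacles, again up
to a translation. The wave number is fixed and arbitrary, and no reference
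object is used.
\end{abstract}

\section{Introduction}

Many detectors record the intensity of a scattered wave but not its phase.
We study how much of an impenetrable obstacle can be recovered from the
far-field intensity in a single experiment.

We begin with the forward problem. Let $\D\subset\mathbb{R}^2$ be a compact
obstacle with connected exterior $\mathbf{G}=\mathbb{R}^2\setminus\D$, and
let $u^i(x)=e^{\rmi kx\cdot d}$, where $k>0$ and $d\in\mathbb{S}^1$. The
total field $u=u^i+u^s\in H^1_{loc}(\overline{\mathbf{G}})$ solves
\begin{align}
&\Delta u+k^2u=0\quad\mbox{in }\mathbf{G},\label{eq:helm}\\
&u=0\ \ \mbox{(sound-soft)}\quad\mbox{or}\quad
\partial_\nu u=0\ \ \mbox{(sound-hard)}\quad\mbox{on }\partial\D,
\label{eq:bc}\\
&\lim_{r\to\infty}\sqrt r\,(\partial_ru^s-\rmi ku^s)=0,\qquad r=|x|.
\label{eq:src}
\end{align}
The two conditions in (\ref{eq:bc}) also describe the two polarizations of
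an electromagnetic wave scattered by a perfectly conducting cylinder. The
problem is well posed, and
\[
u^s(x)=\frac{e^{\rmi k|x|}}{\sqrt{|x|}}
\Big\{u_\infty(\hat x;\D)+O\Big(\frac1{|x|}\Big)\Big\},\qquad
\hat x=\frac{x}{|x|},
\]
where the \emph{far-field pattern} $u_\infty$ is analytic on
$\mathbb{S}^1$ (see \cite{ColKre}).

The phaseless inverse problem is to find $\D$ from $|u_\infty(\cdot\,;\D)|$.
The position of the obstacle is lost, because
$u_\infty(\hat x;\D+a)=e^{\rmi ka\cdot(d-\hat x)}u_\infty(\hat x;\D)$. This
leaves the following question, which goes back to the work of Kress and
Rundell \cite{KreRun} (see also \cite{IvaKre}).
\begin{quote}
\emph{If $|u_\infty(\cdot\,;\D)|=|u_\infty(\cdot\,;\Dt)|$ for one wave
number and one incident direction, must $\Dt$ be a translate of $\D$?}
\end{quote}
The problem is formally determined, since the data and the unknown boundary
are each described by one real function of one variable.

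The only uniqueness result with such data that we know of is due to X.~Liu
and Zhang \cite{LiuZha} and concerns the radius of a small sound-soft ball.
Other results use more or different information. High-frequency
asymptotics are used for smooth convex bodies in \cite{Maj} and for
polyhedra in \cite{LiLiu}. Infinitely many superpositions of plane waves
are used in \cite{XuZhaZha}, and a reference ball is added in
\cite{ZhaGuo}. In \cite{Nov} the phase is recovered from the modulus of the
total field. The difficulty with our data is the classical one of phase
retrieval in one variable \cite{Wal}. The far-field pattern is an entire
function of the angle, and any of its zeros may be replaced by the complex
conjugate without changing the data.

When the phase is measured, the theory for polygons and polyhedra is well
developed. One wave suffices for sound-soft scatterers
\cite{AleRon,LiuZou}, for sound-hard obstacles \cite{ElsYam1,ElsYam2} and
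for perfect conductors \cite{Liu}. See \cite{Ron} for a unified treatment
and \cite{HuRanVas} for recent work in elasticity. We start from the idea
of H.~Liu \cite{Liu}. A flat piece on which the boundary condition holds,
called \emph{perfect} there, is carried along a path by reflections, and
the incident wave forces all unbounded perfect pieces to be parallel.
Without the phase, the two total fields are not known to agree anywhere,
so there is no perfect piece to start from. We therefore use reflections
to split the far-field pattern into one term per corner, and carry a
relation between these terms along the boundary. The restriction on
unbounded perfect lines shows that no term vanishes. It also excludes the
point-reflected obstacle $-\D$, the usual ambiguity of phase retrieval.

By a \emph{polygonal obstacle} we mean a finite union of pairwise disjoint
compact polygons, each bounded by a simple closed broken line. The
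\emph{exterior angle} at a vertex is the opening of $\mathbf{G}$ there. Two
vertices $v,w$ are \emph{opposite corners} if there are two parallel
supporting lines of $\D$, one meeting $\D$ only at $v$ and the other only
at $w$. Our result is as follows.

\begin{Theorem}\label{thm:main}
Fix $k>0$ and $d\in\mathbb{S}^1$. Let $\D$ and $\Dt$ be polygonal
obstacles, both sound-soft or both sound-hard, such that
\begin{equation}\label{eq:data}
|u_\infty(\hat x;\D)|=|u_\infty(\hat x;\Dt)|
\end{equation}
on a nonempty open arc of $\mathbb{S}^1$. Then $\Dt$ is a translate of $\D$
in each of the following cases:
\begin{enumerate}
\item[(i)] $\D$ and $\Dt$ are convex polygons;
\item[(ii)] $\D$ has two opposite corners whose exterior angles have an
irrational ratio.
\end{enumerate}
\end{Theorem}

\begin{Remark}
There is no condition on the angles in (i), and none on $\Dt$ in (ii). The
ratio of the angles at two different vertices is a nonconstant analytic
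function of the vertex coordinates. Hence, for each number of vertices,
(ii) holds for Lebesgue almost every polygonal obstacle. The cases that
remain open are described in Section~4.
\end{Remark}

Several of our tools are borrowed. Testing corner expansions against
exponential solutions, with a reflection argument for non-vanishing, is the
basis of Ikehata's enclosure method \cite{Ike}. Our ray integrals are of
Sommerfeld--Malyuzhinets type, written with a closed form as in \cite{Fok},
and their jumps are an instance of the Stokes phenomenon. The
complexification at a corner is Vekua's. Differential operators invariant
under reflection in all sides occur in \cite{CraSha}. The geometric part of
(i) has an analogue in Nagel's theorem on covariograms of convex polygons
\cite{Nag}, where the point reflection cannot be excluded.

Section~2 constructs the corner terms and establishes their properties.
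Theorem~\ref{thm:main} is proved in Section~3, and Section~4 discusses its
limits.

\section{Corner Series and Matched Sides}

We rescale so that $k=2$ and write $z=x_1+\rmi x_2$. Then (\ref{eq:helm})
reads $\partial_z\partial_{\bar z}u=-u$, and a \emph{solution} always means
a solution of this equation. The boundary condition is fixed throughout. We
put $\varepsilon=-1$ in the sound-soft case and $\varepsilon=1$ in the
sound-hard case. A solution is \emph{outgoing} if it satisfies
(\ref{eq:src}), and \emph{incoming} if its complex conjugate does. By
Rellich's lemma, a solution with both properties vanishes.

\begin{Definition}
A \emph{field} is a pair $(\D,u)$, where $\D$ is a polygonal obstacle,
$u\in H^1_{loc}(\overline{\mathbf{G}})$ satisfies
(\ref{eq:helm})--(\ref{eq:bc}), and $u^s=u-u^i$ is outgoing or incoming. The
field is called outgoing or incoming accordingly. Its \emph{translate} by
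$a$ is $(\D+a,u^i(a)u(\cdot-a))$. Its \emph{twin} is $(-\D,u^*)$, where
$u^*(z)=\overline{u(-z)}$.
\end{Definition}

The twin of an outgoing field is incoming, and conversely. For every field,
$u$ is bounded, and $u^s$ and its derivatives tend to zero at infinity.

By the classical \emph{reflection principle}, $u$ continues analytically
across the interior of a side $e$ as
\begin{equation}\label{eq:reflect}
u_e:=\varepsilon\,u\circ\mathcal{R}_e,
\end{equation}
where $\mathcal{R}_e$ is the reflection in the line of $e$. Following
\cite{Liu}, we call a half-line \emph{perfect} for a function if the
function satisfies our boundary condition on it. The next lemma is the
planar form of the observation made there on unbounded perfect planes.

\begin{Lemma}\label{lem:perfect}
Suppose that $w-cu^i$ and its gradient tend to zero at infinity, where
$c\in\mathbb{C}$. If $w$ has two non-parallel perfect half-lines, then
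$c=0$.
\end{Lemma}

\begin{proof}
Go to infinity along a perfect half-line with normal $\nu$. We get $c=0$ in
the sound-soft case and $c\,\nu\cdot d=0$ in the sound-hard case. The
vector $d$ is not orthogonal to two independent normals.
\end{proof}

For $t\in\mathbb{C}\setminus\{0\}$ and a solution $w$, put
\[
E(z)=E(z,t)=\exp(z/t-t\bar z),\qquad
\omega[w]=w\,\partial_zE\,dz+E\,\partial_{\bar z}w\,d\bar z .
\]
Since $E$ is also a solution, the form $\omega[w]$ is closed. If $w$ is
defined outside a disc, we set
\[
\F[w](t)=\oint\omega[w]=\frac{\rmi}{2}\oint
(w\,\partial_\nu E-E\,\partial_\nu w)\,ds,
\]
integrating counterclockwise over a large circle. This function is
holomorphic on $\mathbb{C}\setminus\{0\}$, and it vanishes if $w$ is an
entire solution. We write $T=\partial_{\bar z}$. On solutions, $T$ has the
inverse $-\partial_z$.

\begin{Lemma}\label{lem:F}
\begin{enumerate}
\item[(i)] For an outgoing field, $u_\infty(\hat x)=C\F[u](\rmi\hat x)$,
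where $C\ne0$ is an absolute constant.
\item[(ii)] For every field, $\F[u^*](t)=-\overline{\F[u](1/\bar t)}$.
\item[(iii)] $\F[w(\cdot-a)]=E(a)\F[w]$, and $\F[p(T)w]=p(t)\F[w]$ for
every Laurent polynomial $p$.
\item[(iv)] If $\F[w]\equiv0$, then $w$ agrees near infinity with an entire
solution.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $E(z,\rmi\hat x)=e^{-2\rmi\hat x\cdot x}$, so (i) is the usual
integral formula for $u_\infty$. Part (ii) follows from
$\overline{E(z,1/\bar t)}=E(-z,t)$. The first identity in (iii) is a change
of variables, and the second follows by differentiating it in $a$ and
$\bar a$. For (iv), Green's formula writes $w$ as the sum of an entire and
an outgoing solution. The latter has zero far-field pattern and hence
vanishes.
\end{proof}

We shall study $\F[u]$ as $t\to\infty$. For $\varphi\in\mathbb{R}$, let
$\mathcal{O}_\varphi$ be the ring of functions that are holomorphic and
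bounded on some sector $\{|t|>R,\ |\arg t-\varphi|<\pi/2+\delta\}$ with
$\delta>0$. Functions that agree on a smaller such sector are identified.
The point is that the opening exceeds $\pi$.

\begin{Lemma}\label{lem:sector}
\begin{enumerate}
\item[(i)] If $f\in\mathcal{O}_\varphi$ is $O(e^{-c|t|})$, $c>0$, on a ray
inside its sector, then $f=0$.
\item[(ii)] The functions $E(z,\cdot)$, $z\in\mathbb{C}$, are linearly
independent over $\mathcal{O}_\varphi$, and hence over its field of
quotients.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (i) is a form of Watson's theorem. Put $\sigma=(te^{-\rmi\varphi})^\beta$
with $\beta=\pi/(\pi+2\delta)<1$. Then $f$ is bounded on a right half-plane,
and $\log|f|\le C-c|\sigma|^{1/\beta}$ on a non-tangential half-line. Seen
from a fixed point, the piece $L\le|\sigma|\le2L$ of this half-line has
harmonic measure at least $c'/L$. Letting $L\to\infty$ in the two-constants
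theorem gives $f=0$.

For (ii), suppose that $\sum c_jE(z_j)=0$ with distinct $z_j$ and nonzero
$c_j\in\mathcal{O}_\varphi$. On a suitable ray one of the exponentials
dominates all the others. Its coefficient decays exponentially there,
contrary to (i).
\end{proof}

For a ray starting at $v$ in the direction $\varphi$, put
\[
I(v,\varphi;w)=\int_{v+[0,\infty)e^{\rmi\varphi}}\omega[w].
\]
The functions $w$ used below are bounded, and so are their gradients apart
from integrable singularities at vertices. Since
\[
|E(re^{\rmi\varphi},t)|=\exp\big(-r(|t|-|t|^{-1})\cos(\varphi-\arg t)\big),
\]
the integral converges for $|t|>1$ and $|\arg t-\varphi|<\pi/2$. By Stokes'
theorem, paths may be deformed, also at infinity. In particular, if the ray
can be turned slightly in both directions within the domain of $w$, the
resulting integrals continue one another analytically. We denote the
continuation by the same symbol, and then
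$E(-v)I(v,\varphi;w)\in\mathcal{O}_\varphi$.

Next we compute the contribution of a corner. Let $(\D,u)$ be a field and
let $v$ be a vertex of the convex hull of $\D$, with exterior angle
$\Phi\in(\pi,2\pi)$. Put $\alpha=\pi/\Phi$ and $\mathbb{N}=\{1,2,\dots\}$.
Write $z-v=re^{\rmi\psi}$, and fix a determination of $\psi$ in the exterior
sector. Separation of variables gives, for small $r$,
\begin{equation}\label{eq:local}
u=a_0J_0(2r)+\sum_{s\in\alpha\mathbb{N}}J_s(2r)
\big(a_se^{\rmi s\psi}+b_se^{-\rmi s\psi}\big),\qquad |a_s|=|b_s|,
\end{equation}
with $|b_s|\le C\rho^{-s}\Gamma(s+1)$ for some $\rho>0$. The series makes
sense for all $\psi\in\mathbb{R}$, and it gives the continuations
(\ref{eq:reflect}) across the two sides. We define the \emph{corner series}
of the field at $v$ to be the formal series
\begin{equation}\label{eq:X}
X_v(t)=\sum_{s\in\alpha\mathbb{N}}b_s\,(e^{-2\pi\rmi s}-1)\,t^{-s}.
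\end{equation}
We say that $\varphi$ \emph{exposes} $v$ if
$\mathrm{Re}\,((z-v)e^{-\rmi\varphi})>0$ on $\D\setminus\{v\}$. All
directions but finitely many expose a vertex.

\begin{Lemma}\label{lem:corner}
\begin{enumerate}
\item[(i)] Let $\psi\in\mathbb{R}$, let $r_1>0$ be small, and let $u$ be
given by (\ref{eq:local}). Put
$h(\zeta)=\sum_{s\in\alpha\mathbb{N}}b_s\zeta^s/\Gamma(s+1)$. As
$t\to\infty$ in closed subsectors of $|\arg t-\psi|<\pi/2$,
\[
E(-v)\int_v^{v+r_1e^{\rmi\psi}}\omega[u]
=\int_0^{r_1e^{-\rmi\psi}}e^{-t\zeta}h'(\zeta)\,d\zeta+O(e^{-c|t|})
\sim\sum_{s\in\alpha\mathbb{N}}b_st^{-s}.
\]
\item[(ii)] Let $\varphi$ expose $v$, and choose the determination of $\psi$
for which the exterior sector contains $\varphi+\pi$. Then
$E(-v)\F[u]\sim X_v$ as $t\to\infty$ with $\arg t$ near $\varphi$.
\item[(iii)] $X_v\neq0$. If $\alpha$ is irrational, then $X_v$ has at least
two nonzero terms.
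\end{enumerate}
\end{Lemma}

\begin{proof}
We may take $v=0$.

(i) Put $\zeta=\bar z$ and
$j_s(\tau)=\sum_{m\ge0}(-\tau)^m/(m!\,\Gamma(s+m+1))$. Then
\[
u=a_0j_0(z\zeta)+\sum_{s\in\alpha\mathbb{N}}(a_sz^s+b_s\zeta^s)j_s(z\zeta).
\]
This series converges when $z$ and $\zeta$ are independent small complex
variables with arbitrary arguments, and $\omega[u]$ remains closed. Let
$z_1=r_1e^{\rmi\psi}$ and $\zeta_1=r_1e^{-\rmi\psi}$. Apply Stokes' theorem
on the triangle $\{(\lambda z_1,\mu\zeta_1):0\le\lambda\le\mu\le1\}$. This
is allowed because there $u$ is continuous, and $\partial_\zeta u$ is
continuous for $\mu>0$ and is $O(\mu^{\alpha-1})$. On the edge $z=0$ we have
$\omega[u]=e^{-t\zeta}h'(\zeta)\,d\zeta$. The edge $\zeta=\zeta_1$
contributes $O(e^{-c|t|})$. Termwise integration (Watson's lemma) gives the
expansion.

(ii) For small $\delta>0$, the rays in the directions
$\psi_1=\varphi+\pi/2-\delta$ and $\psi_2=\varphi+3\pi/2+\delta$ meet $\D$
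only at $0$ and enclose it. Deforming the contour, we get
\begin{equation}\label{eq:tworays}
\F[u]=I(0,\psi_2;u)-I(0,\psi_1;u),\qquad |t|>1,\quad
|\arg t-\varphi|<\delta .
\end{equation}
Apply (i) to both terms, with $\arg t$ increased by $2\pi$ in the first.

(iii) If $X_v=0$, only integer orders occur in (\ref{eq:local}), so $u$
extends analytically to a neighborhood of $0$. The boundary condition then
continues along the lines of the two sides beyond $0$. These two half-lines
lie outside the convex hull of $\D$, so by analyticity they are perfect all
the way to infinity. This contradicts Lemma~\ref{lem:perfect}.

If $\alpha$ is irrational, no factor $e^{-2\pi\rmi s}-1$ in (\ref{eq:X})
vanishes. If $X_v$ had a single term, (\ref{eq:local}) would be a finite
sum. It would then represent $u$ on a half-plane and tend to zero at
infinity, whereas $|u|\to1$.
\end{proof}

A single irrational corner carries all the information about a field. To
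prove this we use the known result for data with phase:
\begin{quote}
(U) \emph{Two polygonal obstacles, both sound-soft \cite{AleRon,LiuZou} or
both sound-hard \cite{ElsYam1,ElsYam2}, coincide if they have the same
far-field pattern for one incident plane wave.}
\end{quote}

\begin{Lemma}\label{lem:irrational}
Let $(\D,u)$ and $(\D',u')$ be fields, and let $\varphi$ expose the vertex
$0$ in both obstacles. Suppose that the exponents $\alpha,\alpha'$ at $0$
are irrational, and that the corner series, determined as in
Lemma~\ref{lem:corner}(ii), satisfy $X_0'=\kappa X_0$ for a constant
$\kappa$. Then the two fields are both outgoing or both incoming, and
$\D=\D'$.
\end{Lemma}

\begin{proof}
Put $w=u'-\kappa u$. By irrationality, $b_s'=\kappa b_s$ for all $s$, so
the terms containing $h$ in Lemma~\ref{lem:corner}(i) cancel for $w$. Take
$\psi_1,\psi_2$ as in (\ref{eq:tworays}), suitable for both obstacles. Then
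$I(0,\psi_j;w)$ belongs to $\mathcal{O}_{\psi_j}$ and decays exponentially
on $\arg t=\psi_j$. It vanishes by Lemma~\ref{lem:sector}(i). Hence
$\F[w]=0$ by (\ref{eq:tworays}).

By Lemma~\ref{lem:F}(iv) and unique continuation, $w$ agrees with an entire
solution near infinity and on the sector $\psi_1<\psi<\psi_2$. Put
$c_0=a_0'-\kappa a_0$. By (\ref{eq:local}), the expansion of
$w-c_0J_0(2r)$ along a ray of this sector contains only irrational powers
of $r$. As this function is analytic at $0$, it vanishes. Thus
$u'-\kappa u=c_0J_0(2r)$. Letting $r\to\infty$ gives $\kappa=1$, and
therefore $\F[u']=\F[u]$.

If both fields are outgoing, then $\D=\D'$ by (U). If both are incoming, we
apply (U) to their twins. Suppose finally that $u$ is outgoing and $u'$ is
incoming; the remaining case is symmetric. Then
\[
u^s+\tfrac12c_0H_0^{(1)}(2r)=(u')^s-\tfrac12c_0H_0^{(2)}(2r)
\]
is both outgoing and incoming, so it vanishes. Since $u^s$ is bounded near
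$0$, we get $c_0=0$ and $u^s=0$. Hence $\F[u]=0$, contrary to
Lemma~\ref{lem:corner}.
\end{proof}

In the rest of this section, $(K,u)$ is a field on a convex polygon. We
orient $\partial K$ counterclockwise and identify a side $e=[v,w]$ with the
vector $w-v$. Its direction is denoted by $\varphi_e$, and its neighbors by
$e_-=[v_-,v]$ and $e_+=[w,w_+]$. Directions are read modulo $2\pi$. We call
$e$ a \emph{base} if $e_-$ and $e_+$ are parallel. Note that
\begin{equation}\label{eq:base}
\begin{minipage}{0.8\textwidth}
if $K$ is not a parallelogram, then it has a side that is not a base, and
no base $e$ has the property that $-e$ is also a side of $K$.
\end{minipage}
\end{equation}
Indeed, if every side is a base, any two consecutive turning angles add up
to $\pi$, so $K$ is a parallelogram. If $e$ is a base, $K$ lies in the strip
between the lines of $e_\pm$. A side equal to $-e$ also joins these two
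lines, and again $K$ is a parallelogram.

A direction $\varphi$ is \emph{regular} if it is parallel to no side. It
\emph{lights} the side $e$ if $\varphi_e<\varphi<\varphi_e+\pi$, that is,
if it points into $K$ across $e$. For regular $\varphi$, the lit sides form
a chain $e_j=[v_{j-1},v_j]$, $1\le j\le N$. We call $v_0,\dots,v_N$ the
\emph{lit vertices}. Using the reflected solutions (\ref{eq:reflect}) and
the convention $u_{e_0}=u_{e_{N+1}}=u$, we define $x_{v_j}^\varphi$ by
\begin{equation}\label{eq:xdef}
E(v_j)\,x_{v_j}^\varphi=I(v_j,\varphi;u_{e_{j+1}})-I(v_j,\varphi;u_{e_j}),
\qquad 0\le j\le N.
\end{equation}
By convexity, $u_e$ is defined on the whole half-plane on the inner side of
$e$, and the rays from $v_0$ and $v_N$ do not meet $K$ again. So the
definition makes sense, and $x_{v_j}^\varphi\in\mathcal{O}_\varphi$.

\begin{Lemma}\label{lem:lit}
\begin{enumerate}
\item[(i)] For regular $\varphi$,
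\begin{equation}\label{eq:decomp}
\F[u]=\sum_{v\ \mathrm{lit}}x_v^\varphi\,E(v).
\end{equation}
For each lit $v$ there is an $M$ such that $|x_v^\varphi(t)|\ge|t|^{-M}$
for large $|t|$ with $|\arg t-\varphi|\le\pi/4$.
\item[(ii)] Let $\varphi$ increase through a direction $\theta$, and let the
superscripts $\mp$ denote values just before and just after $\theta$. If
$\theta=\varphi_e$ for a side $e=[v,w]$, then $w$ becomes lit and
\begin{equation}\label{eq:jump1}
x_v^-=x_v^++x_w^+E(e).
\end{equation}
If $\theta=\varphi_e+\pi$, then $v$ ceases to be lit, $x_v^-$ continues to
an element of $\mathcal{O}_\varphi$ for $\varphi$ just after $\theta$, and
\begin{equation}\label{eq:jump2}
x_w^+=x_w^-+x_v^-E(-e).
\end{equation}
All other coefficients are unchanged, up to analytic continuation.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Deform the contour defining $\F[u]$ into the lit chain and the rays
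from its two ends. This gives
\[
\F[u]=-I(v_0,\varphi;u)+\sum_{j=1}^N\int_{e_j}\omega[u]+I(v_N,\varphi;u).
\]
On a lit side $e=[v,w]$, the solutions $u$ and $u_e$ have the same Cauchy
data. Stokes' theorem on the half-strip behind $e$ therefore yields
\begin{equation}\label{eq:strip}
\int_e\omega[u]=I(v,\varphi;u_e)-I(w,\varphi;u_e),
\end{equation}
and (\ref{eq:decomp}) follows. Near $v_j$, the two solutions in
(\ref{eq:xdef}) are given by (\ref{eq:local}) at polar angles $\psi+2\pi$
and $\psi$. By Lemma~\ref{lem:corner}(i), $x_{v_j}^\varphi\sim X_{v_j}$ for
a suitable determination of $\psi$. The lower bound follows because
$X_{v_j}\ne0$.

(ii) Write $\varphi^\mp$ for directions just before and just after
$\theta$. Let $\theta=\varphi_e$. Before the crossing $v$ is the last lit
vertex, and afterwards $w$ is. The side $e_-$ is lit throughout. By
(\ref{eq:xdef}) and (\ref{eq:strip}),
\[
E(v)x_v^++E(w)x_w^+=\int_e\omega[u]+I(w,\varphi^+;u)-I(v,\varphi^+;u_{e_-}).
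\]
A deformation outside $K$ turns the first two terms into
$I(v,\varphi^-;u)$. So the right side equals $E(v)x_v^-$, which is
(\ref{eq:jump1}).

Let $\theta=\varphi_e+\pi$. Now $v$ is the first lit vertex before the
crossing, and $e_+$ is lit throughout. The ray from $v$ in the direction
$\theta$ meets $K$ and $\mathcal{R}_eK$ only at $v$, and the same is true of
nearby rays. Hence both integrals defining $x_v^-$ continue past $\theta$.
Moreover,
\[
E(v)x_v^-+E(w)x_w^-=I(w,\varphi^-;u_{e_+})+\int_e\omega[u]-I(v,\varphi^-;u).
\]
A deformation outside $K$ turns the last two terms into
$-I(w,\varphi^+;u)$, which gives (\ref{eq:jump2}). In all other
coefficients the rays can be turned through $\theta$.
\end{proof}

We shall compare products of two-term sums of exponentials by means of the
following remark.

\begin{Lemma}\label{lem:binomial}
Fix $\varphi$ and $\theta$. Let each of $\beta_1,\dots,\beta_4$ be either
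$1$ or a \emph{binomial} $1+rE(le^{\rmi\theta})$, where $l>0$ and $r\neq0$
is a quotient of elements of $\mathcal{O}_\varphi$. If
$\beta_1\beta_2=\beta_3\beta_4$, then either the unordered pairs
$\{\beta_1,\beta_2\}$ and $\{\beta_3,\beta_4\}$ coincide, or they are, in
some order,
\begin{equation}\label{eq:exceptional}
\{1+rE(a),\ 1-rE(a)\}\qquad\mbox{and}\qquad\{1,\ 1-r^2E(2a)\}.
\end{equation}
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:sector}(ii) we may compare coefficients. A product of two
binomials has four terms if $l_1\ne l_2$. It has three terms if $l_1=l_2$
and $r_1+r_2\ne0$, and two terms otherwise. In each case it determines the
two binomials. It equals a single binomial only in the last case, and it
never equals $1$.
\end{proof}

For a lit side $e=[v,w]$ we put $r_e^\varphi=x_w^\varphi/x_v^\varphi$. This
ratio does not change when the field is translated.

\begin{Definition}
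Let $(K,u)$ and $(K',u')$ be fields on convex polygons, and let $c\neq0$ be
a constant. Sides $e$ of $K$ and $e'$ of $K'$ are \emph{$c$-matched} if they
are equal as vectors and $r_e^\varphi=c\,r_{e'}^\varphi$ for $\varphi$ just
after $\varphi_e$. They are \emph{matched} if this holds with $c=1$.
\end{Definition}

The next lemma is one step of our path argument. It passes a matching from
a side to the following one.

\begin{Lemma}\label{lem:step}
Let $e$ and $e'$ be $c$-matched.
\begin{enumerate}
\item[(i)] We have $r_e^\varphi=c\,r_{e'}^\varphi$ for every $\varphi$ that
lights $e$ and is regular for both polygons.
\item[(ii)] Suppose that $e$ is not a base, or that $e_-$ and $e_-'$ are
matched. Then $e_+$ and $e_+'$ are matched. Moreover, $e_-=e_-'$ as
vectors, and $r_{e_-}^\varphi=r_{e_-'}^\varphi$ for $\varphi$ just before
$\varphi_{e_-}+\pi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
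After a translation, $e=e'=[v,w]$. We write $x$ and $y$ for the
coefficients of the two fields. Let $\varphi$ increase from $\varphi_e$ to
$\varphi_e+\pi$. By Lemma~\ref{lem:lit}(ii), each of $x_w$ and $x_v$ jumps
exactly once on the way:
\begin{align*}
x_w^-&=x_w^+\,m_+,& m_+&=1+\frac{x_{w_+}^+}{x_w^+}E(e_+),&
&\mbox{at }\varphi_{e_+},\\
x_v^-&=x_v^+\,m_-,& m_-&=1-\frac{x_{v_-}^-}{x_v^+}E(-e_-),&
&\mbox{at }\varphi_{e_-}+\pi.
\end{align*}
Each binomial has its exponent in the direction at which it occurs. Its
coefficient is a quotient of elements of $\mathcal{O}_\varphi$ for $\varphi$
just after that direction. Define $m_\pm'$ in the same way for $y$.

Suppose that $x_wy_v=c\,x_vy_w$ holds just before a direction $\theta$. By
analytic continuation,
\[
x_w^+y_v^+\,[m_+][m_-']=c\,x_v^+y_w^+\,[m_-][m_+'],
\]
where $[m]=m$ if $m$ occurs at $\theta$, and $[m]=1$ otherwise. By
Lemma~\ref{lem:sector}(ii), the terms without exponentials are equal. So the
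relation persists after $\theta$, which proves (i). Dividing by it, we get
\[
[m_+][m_-']=[m_-][m_+']\qquad\mbox{at every }\theta .
\]
The case (\ref{eq:exceptional}) would use three of the four binomials at
one direction. The fourth would then stand alone at another direction and
equal $1$, which is impossible. Lemma~\ref{lem:binomial} now shows that
\begin{equation}\label{eq:pairs}
\{m_+,m_-'\}=\{m_-,m_+'\}
\end{equation}
as unordered pairs, equal binomials having equal exponents and equal
coefficients.

The equality $m_+=m_+'$ says that $e_+$ and $e_+'$ are matched. By
(\ref{eq:jump2}), $x_v^+/x_{v_-}^-=r_{e_-}^\varphi+E(-e_-)$ with $\varphi$
just before $\varphi_{e_-}+\pi$. Hence $m_-=m_-'$ is equivalent to the last
assertion of (ii). If $e$ is not a base, then $m_+\ne m_-$, and
(\ref{eq:pairs}) gives both equalities. If $e_-$ and $e_-'$ are matched,
then (i), applied to these sides, gives $m_-=m_-'$. Then (\ref{eq:pairs})
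gives $m_+=m_+'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $(\D,u)$ and $(\Dt,\tilde u)$ be the outgoing fields of the two
obstacles. The proof has three steps. We first turn the data into an
identity between two products and expand it at opposite corners. Case (ii)
then follows by sorting the exponents of the corner series. In case (i) we
find one matched side and follow the boundary from it.

\vskip 3mm
\noindent\textbf{Step I: The product identity}
\vskip 3mm

By Lemma~\ref{lem:F}, $|\F[u]|^2=-\F[u]\F[u^*]$ on $|t|=1$. So
(\ref{eq:data}) and analytic continuation give
\begin{equation}\label{eq:product}
\F[u]\,\F[u^*]=\F[\tilde u]\,\F[\tilde u^*]\qquad\mbox{on }
\mathbb{C}\setminus\{0\}.
\end{equation}
Let $\varphi$ expose vertices $v_1,v_2,v_3,v_4$ of $\D,-\D,\Dt,-\Dt$,
respectively. Let $X_1,\dots,X_4$ be the corner series of
$u,u^*,\tilde u,\tilde u^*$ at these vertices. They are nonzero by
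Lemma~\ref{lem:corner}(iii). Insert the expansions of
Lemma~\ref{lem:corner}(ii) into (\ref{eq:product}). Comparing exponential
growth for all $\arg t$ near $\varphi$, and then the asymptotic series, we
obtain
\begin{equation}\label{eq:corners}
v_1+v_2=v_3+v_4,\qquad X_1X_2=X_3X_4 .
\end{equation}

\vskip 3mm
\noindent\textbf{Step II: Opposite corners with incommensurable angles}
\vskip 3mm

Assume (ii). The directions for which $v_1$ and $-v_2$ are the two given
corners form an open interval. We choose $\varphi$ in it so that it also
exposes vertices of $\pm\Dt$. Let $\alpha_j$ be the exponent at $v_j$. Then
$\alpha_2\notin\mathbb{Q}\alpha_1$. Interchanging the labels $1$ and $2$ if
necessary, we may assume that $\alpha_1$ is irrational. Write
\[
X_j=c_jt^{-s_j}\exp\ell_j,\qquad c_j\ne0,\quad s_j\in\alpha_j\mathbb{N},
\]
where $\ell_j$ is a formal power series in $t^{-\alpha_j}$ without constant
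term. By Lemma~\ref{lem:corner}(iii), $\ell_j\ne0$ whenever $\alpha_j$ is
irrational. From (\ref{eq:corners}),
\[
s_1+s_2=s_3+s_4,\qquad \ell_1+\ell_2=\ell_3+\ell_4 .
\]
The series $\ell_1$ is nonzero and has no exponent in common with $\ell_2$.
So one of $\alpha_3,\alpha_4$ lies in $\mathbb{Q}\alpha_1$. After
interchanging the labels $3$ and $4$ if necessary, it is $\alpha_3$. Then
$\alpha_4\notin\mathbb{Q}\alpha_1$, for otherwise $s_2=s_3+s_4-s_1$ would
lie in $\mathbb{Q}\alpha_1$. Separating the exponents that belong to
$\mathbb{Q}\alpha_1$, we find $\ell_3=\ell_1$ and $\ell_4=\ell_2$.

If $\ell_2\ne0$, it follows that $\alpha_4\in\mathbb{Q}\alpha_2$. If
$\ell_2=0$, then $\alpha_2$ and $\alpha_4$ are both rational, and the same
conclusion holds. Therefore
\[
s_1-s_3=s_4-s_2\in\mathbb{Q}\alpha_1\cap\mathbb{Q}\alpha_2=\{0\},
\]
and $X_3$ is a constant multiple of $X_1$.

Translate the fields labeled $1$ and $3$ so that $v_1=v_3=0$. This only
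multiplies their corner series by constants. By
Lemma~\ref{lem:irrational}, the two fields are of the same type and their
obstacles coincide. If they are outgoing, $\Dt$ is a translate of $\D$. If
they are incoming, $-\Dt$ is a translate of $-\D$. This proves case (ii).

\vskip 3mm
\noindent\textbf{Step III: Continuation of matched sides along the boundary}
\vskip 3mm

Assume (i). The first identity in (\ref{eq:corners}) shows that the
polygons $\D+(-\D)$ and $\Dt+(-\Dt)$ have the same vertices, so they are
equal. If $\D$ or $\Dt$ is a parallelogram, this sum has only two side
directions. Then both are parallelograms, each a translate of half the sum,
and we are done. So we assume that neither is a parallelogram.

By (\ref{eq:base}), $\D$ has a side $e$ that is not a base. Let $\nu$ be its
outward normal, and take $\varphi$ just after $\varphi_e$. Insert the
decomposition (\ref{eq:decomp}) of each of the four fields into
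(\ref{eq:product}). By Lemma~\ref{lem:sector}(ii), we may keep on both sides
only the terms $E(z)$ for which $\nu\cdot z$ is maximal. In each of the
four polygons, $\nu\cdot z$ is maximal at a single lit vertex or along a lit
side of direction $\varphi_e$. After division by the first term, we get
\[
\beta_1\beta_2=\beta_3\beta_4 .
\]
Here $\beta_j=1+r_f^\varphi E(f)$ if the $j$th polygon has a side $f$ of
direction $\varphi_e$, and $\beta_j=1$ otherwise. In particular,
$\beta_1\ne1$.

We claim that the case (\ref{eq:exceptional}) does not occur. If it did, a
side $f$ of $K$ would be $(-1)$-matched with a side $f'$ of $-K$, where $K$
is $\D$ or $\Dt$. Then $f$ and $-f$ are both sides of $K$, so $f$ is not a
base by (\ref{eq:base}). By Lemma~\ref{lem:step}(ii), $f_+$ is matched with
$f_+'$. For the same reason as before, $f_+$ is not a base.
Lemma~\ref{lem:step}(ii), applied to $f_+$, gives
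$r_f^\psi=r_{f'}^\psi$ for $\psi$ just before $\varphi_f+\pi$. But
$r_f^\psi=-r_{f'}^\psi\ne0$ by Lemma~\ref{lem:step}(i). This contradiction
proves the claim.

By Lemma~\ref{lem:binomial}, $\beta_1$ equals $\beta_3$ or $\beta_4$. That
is, $e$ is matched with a side of $(K',u')$, where $(K',u')$ is either
$(\Dt,\tilde u)$ or its twin. Since $e$ is not a base,
Lemma~\ref{lem:step}(ii) matches $e_+$ with the next side of $K'$. From then
on, the preceding side is always matched, so the lemma applies again and
again. After one circuit, all sides of $\D$ are matched in order with those
of $K'$. Hence $K'$ is a translate of $\D$. If $(K',u')=(\Dt,\tilde u)$, the
proof is complete.

It remains to exclude the twin. Suppose that $(K',u')$ is the twin, and
translate it so that $K'=\D$. Let $x$ and $y$ be the coefficients of $u$ and
$u'$. By Lemma~\ref{lem:step}(i), for each regular $\varphi$ the quotient
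$y_v^\varphi/x_v^\varphi$ is the same for all lit vertices $v$. By
(\ref{eq:decomp}), it equals
\[
B:=\F[u']/\F[u],
\]
which is meromorphic on $\mathbb{C}\setminus\{0\}$. By the lower bound in
Lemma~\ref{lem:lit}(i), $B$ is polynomially bounded for large $|t|$ with
$|\arg t-\varphi|\le\pi/4$. Finitely many such sectors cover a neighborhood
of infinity, so $B$ is meromorphic at infinity. On the unit circle $|B|=1$,
by (\ref{eq:data}) and Lemma~\ref{lem:F}. Thus
$B(t)=1/\overline{B(1/\bar t)}$, and $B$ is also meromorphic at $0$. So $B$
is rational. This contradicts the following lemma, and
Theorem~\ref{thm:main} is proved.\hfill$\Box$

\begin{Lemma}\label{lem:twin}
Let $(K,u)$ be an outgoing field and $(K,u')$ an incoming field on the same
convex polygon. Then $\F[u']/\F[u]$ is not a rational function.
\end{Lemma}

\begin{proof}
Both $\F[u]$ and $\F[u']$ are nonzero by Lemma~\ref{lem:corner}. Suppose
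that their quotient is $B=q/p$, with nonzero Laurent polynomials $p,q$. By
Lemma~\ref{lem:F} and unique continuation,
\[
H:=p(T)u'-q(T)u
\]
extends from the exterior of $K$ to an entire solution.

For a side $e$, put $g_e(t)=-e^{2\rmi\varphi_e}/t$. Since
$\mathcal{R}_ez=e^{2\rmi\varphi_e}\bar z+\mathrm{const}$, every solution $w$
satisfies $(Tw)\circ\mathcal{R}_e=g_e(T)(w\circ\mathcal{R}_e)$. By the
reflection principle,
\begin{equation}\label{eq:Hreflect}
\varepsilon H\circ\mathcal{R}_e=(p\circ g_e)(T)u'-(q\circ g_e)(T)u
\end{equation}
near an interior point of $e$, and hence everywhere outside $K$. The left
side is entire. Applying $\F$, we find $B\circ g_e=B$.

We may now choose $p$ and $q$ to be invariant under the group generated by
the maps $g_e$. If this group is infinite, it contains infinitely many
rotations. Then $B$ is constant, and we take $p=1$. If it is finite, we
multiply $p$ and $q$ by the product of $p\circ g$ over all elements $g$
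other than the identity. With this choice, (\ref{eq:Hreflect}) becomes
\[
H\circ\mathcal{R}_e=\varepsilon H\qquad\mbox{for every side }e.
\]
So the lines of all sides are perfect for $H$. Since $Tu^i=\rmi d\,u^i$,
\[
H=c\,u^i+p(T)(u')^s-q(T)u^s,\qquad c=p(\rmi d)-q(\rmi d).
\]
Lemma~\ref{lem:perfect} gives $c=0$, so $H$ tends to zero at infinity.

The group generated by the reflections $\mathcal{R}_e$ has no bounded orbit.
Indeed, the center of the smallest disc containing such an orbit would lie
on the lines of all sides of $K$. As $|H|$ is constant on each orbit,
$H\equiv0$. Therefore $q(T)u^s=p(T)(u')^s$ is both outgoing and incoming,
and it vanishes. Then $q\,\F[u]=0$, a contradiction.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:main} answers the question of the introduction for convex
polygons, and for almost every polygonal obstacle. In these cases the phase
of a single far-field pattern is needed only to locate the obstacle. In
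case (ii), two corners on the convex hull are enough to fix the whole
obstacle, including its other components and the parts hidden inside the
hull.

We have not settled the question for all polygonal obstacles. The remaining
case is that in which at least one of the two obstacles is not convex, and
in both of them every two opposite corners have commensurable exterior
angles. Two L-shaped obstacles are an example. The identities
(\ref{eq:corners}) still hold, but the exponents no longer separate the
factors. The argument of Step III is not available either. Reflected rays
may return to the obstacle, and the jumps in Lemma~\ref{lem:lit} then need
not have only two terms.

The proof is also specific to the plane. At a vertex of a polyhedron the
exponents come from the eigenvalues of a spherical polygon and in general do
not form an arithmetic progression. The corresponding question in
$\mathbb{R}^3$, for acoustic waves or for the perfect conductors of
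\cite{Liu}, is not addressed here.

\end{document}
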